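\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical surfaces with several parameters]{Bifurcations of spherical surfaces in families with several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d$, we list the types of singular point that appear in generic $d$-parameter families of surfaces of constant positive Gaussian curvature. For $d=2$ we obtain normal forms, including one for the branch point, and describe how the branch point bifurcates. We also ask which bifurcations of wave fronts can be realized by such surfaces. For an $A_k$ front germ of finite codimension with $k\le7$, all of its bifurcations can be realized if and only if its singular set is a regular curve or a node. This criterion fails for every $k\ge 8$, and for $k\ge17$ no versal deformation can be realized.
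\end{abstract}
\maketitle

\section{Introduction}

A harmonic map $N$ from a plane domain to the unit sphere is the Gauss map of a surface in $\R^3$, usually singular, of Gaussian curvature $1$. These are the \emph{spherical surfaces}. Where $\dd N\neq0$ such a surface is a wave front, and its singularities can be compared with those of arbitrary fronts \cite{Arnold,AGV,Bruce}. Where $\dd N=0$ it has a \emph{branch point}, and the theory of fronts does not apply.

Ishikawa and Machida \cite{IM} proved that a generic spherical front has only cuspidal edges and swallowtails. Building on \cite{Brander}, Brander and Tari \cite{BT} settled the case of one parameter: the cuspidal butterfly and cuspidal beaks bifurcations are realized by spherical surfaces, and no others occur generically. They treated $1$-parameter families with negative curvature in \cite{BT2}. We know of no results for two or more parameters. Branch points are studied in \cite{Brander,GHM}, though not up to diffeomorphism. They are not covered by the deformation theory of frontals in \cite{Ishikawa,MNO}, where the Legendrian lift has corank at most one.

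In this paper we remove the restriction to one parameter. Say that a front has type $A_{k,m}$ if it has an $A_k$-singularity and its singular set has multiplicity $m$. In \S\ref{sec:generic} we show that the rank one points in generic $d$-parameter families of spherical surfaces are exactly those with $k+m-4\le d$, and we give the corresponding list of branch points (Theorem \ref{thm:list}).

The harder question is whether spherical surfaces are flexible enough to reproduce the bifurcations of a given front. An obvious constraint is that the singular set is the zero set of a solution of an elliptic equation. The results of \cite{BT} suggest that nothing more is needed when this set is a regular curve or a node. Using the criteria of \S\ref{sec:criteria}, we prove in \S\ref{sec:construction} that this is true for $k\le7$ and false for every $k\ge8$ (Theorem \ref{thm:realize}). More precisely, for a germ of finite codimension with $k\le 7$, every deformation, with any number of parameters, is realized if and only if the singular set is regular or a node. On the other hand, for $k\ge8$ the discriminant of $v^{k+1}+uv^2+Xv+Y$, whose singular set is regular, is not diffeomorphic to any spherical surface. For $k\geq17$ no versal deformation is realized. The range $k\le7$ contains all the $A_k$-singularities of generic families of fronts with up to four parameters. For $8\le k\le16$ we give a linear criterion for versality, but not an explicit list.

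In \S\ref{sec:two} we treat generic $2$-parameter families in detail. There are two new bifurcations of fronts (Theorem \ref{thm:twofronts}), and branch points appear for the first time. The generic branch point has no moduli: it is equivalent to
\[
z\longmapsto\big(z^2+\bar z^3,\ 4\re z^5+5|z|^6\big)\in\C\times\R .
\]
It opens into a closed cuspidal edge with three swallowtails, together with one triple point, and its bifurcation set consists of five arcs (Theorem \ref{thm:branch}).

The use of a partial Legendre transformation and of the Cauchy--Kovalevskaya theorem comes from \cite{IM}. The definition of genericity by jets of harmonic maps follows \cite{BT2}. Weight filtrations and the homotopy method are standard tools \cite{AGV}.

\section{Preliminaries}\label{sec:prelim}

All maps, families and coordinate changes are real analytic, and all statements are local. The spherical surface $f$ of a harmonic map $N(z)$, $z=x+iy$, is defined by
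\begin{equation}\label{eq:sph}
f_x=N\times N_y,\qquad f_y=-N\times N_x .
\end{equation}
Harmonicity is the integrability condition of this system, and $\dd f$ and $\dd N$ have the same rank. If $N=(2g,1-|g|^2)/(1+|g|^2)\in\C\times\R$, then $N$ is harmonic exactly when
\begin{equation}\label{eq:harm}
g_{z\bar z}=\frac{2\bar g\,g_zg_{\bar z}}{1+|g|^2}.
\end{equation}

A \emph{frontal} is a map $f$ from a surface to $\R^3$ with a nowhere zero normal $\nu$, so that $\langle \dd f,\nu\rangle=0$. It is a \emph{front} if $(f,\nu/|\nu|)$ is an immersion. In a family, both $f$ and $\nu$ depend on the parameter $s$. Two germs of families are \emph{equivalent} if $\Phi_s\circ f_s=f'_{\sigma(s)}\circ\varphi_s$ for diffeomorphisms $\Phi_s,\varphi_s,\sigma$, with tangent planes carried to tangent planes.

\subsection{Generating functions}
Let $f$ be a front germ with $f(0)=0$ and $\dd f_0$ of rank one. Orthonormal coordinates $(u,X,Y)$ on $\R^3$ are \emph{adapted} if the $u$-axis is the image of $\dd f_0$ and the $Y$-axis is normal. Write $\nu=(\nu_1,v,1)$. The form $\langle \dd f,\dd\nu\rangle$ is symmetric, so $\dd\nu_1$ vanishes on $\ker \dd f_0$. Hence $\dd v$ does not, and $(u,v)$ are coordinates on the source. With $\phi=-Xv-Y$ we get
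\begin{equation}\label{eq:gen}
f=(u,\,-\phi_v,\,v\phi_v-\phi),\qquad \nu=(\phi_u,v,1).
\end{equation}
Every \emph{generating function} $\phi(u,v)$ defines a front in this way, namely the discriminant of $F=\phi+Xv+Y$. Families of fronts through $f$ correspond to families of generating functions, and
\begin{equation}\label{eq:velocity}
\langle\partial_sf,\nu\rangle=-\partial_s\phi .
\end{equation}

Put $\lambda=\phi_{vv}$. Since $f_v=\lambda\,(0,-1,v)$, the singular set is $\lambda=0$. The germ has \emph{type $A_{k,m}$} if $\lambda(0,v)$ has order $k-1$ and $\lambda$ has order $m$; thus $1\le m\le k-1$. It is \emph{nodal} if $m=2$ and the Hessian of $\lambda$ has negative determinant. The cuspidal edge, swallowtail, butterfly and beaks are $A_{2,1}$, $A_{3,1}$, $A_{4,1}$ and nodal $A_{3,2}$. At a point of type $A_{k,m}$ the following $k+m-2$ functions vanish:
\begin{equation}\label{eq:type}
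\partial_v^j\lambda\quad(0\le j\le k-2),\qquad \partial_u\partial_v^j\lambda\quad(0\le j\le m-2).
\end{equation}
An equivalence preserves $\lambda$ up to a unit, and the null field $\partial_v$ up to a unit and multiples of $\lambda$. So it preserves the type and, for $m\le2$, the ideal generated by \eqref{eq:type}. This holds for families too.

Let $\OO$ be the ring of function germs on the source and $\mm$ its maximal ideal. For any front germ set
\[
T_f=\{\langle\xi\circ f,\nu\rangle:\ \xi\text{ a germ of a vector field on }\R^3\}.
\]
The \emph{codimension} of $f$ is $\dim\OO/T_f$. If it is finite, then $f$ is a finite map and $T_f$ contains a power of $\mm$. A family through $f$ is \emph{versal} if its initial velocities $\langle\partial_{s_i}f,\nu\rangle$ span $\OO/T_f$. For \eqref{eq:gen}, this quotient is the extended normal space of $F$ for contact equivalence with distinguished parameters $(u,X,Y)$. That equivalence is given by a geometric subgroup of $\mathcal K$, so Damon's determinacy and unfolding theorems give the following.

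\begin{theorem}[\cite{Damon}]\label{thm:damon}
Suppose that the front \eqref{eq:gen} has finite codimension.

{\rm(1)} For some $r$, every function in $\phi+\mm^r$ generates a front equivalent to $f$.

{\rm(2)} Every family of fronts through $f$ is equivalent, with $\sigma$ the identity, to a pull-back of any given versal family.
\end{theorem}

\subsection{The equation of a spherical front}

\begin{lemma}\label{lem:pde}
In orthonormal coordinates, a family \eqref{eq:gen} can be reparametrized as a family of spherical surfaces if and only if
\begin{equation}\label{eq:pde}
E(\phi):=\phi_{uu}+a\,\phi_{vv}=0,\qquad a=|\nu|^4=(1+v^2+\phi_u^2)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\nu/|\nu|$. Then $f_u\times f_v=-\lambda\nu$ and $N_u\times N_v=\phi_{uu}\nu/a$. By \eqref{eq:sph} these agree on a spherical surface, which gives \eqref{eq:pde}. Conversely, we always have $f_u=-a^{1/2}N\times N_v$, and \eqref{eq:pde} gives $f_v=a^{-1/2}N\times N_u$. These two equations are \eqref{eq:sph} in suitably oriented isothermal coordinates for $a\,\dd u^2+\dd v^2$. Such coordinates can be chosen analytically in the parameters.
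\end{proof}

\section{Singularities in generic families}\label{sec:generic}

At a rank one point of a spherical surface, \eqref{eq:pde} gives $\lambda_{uu}+(a\lambda)_{vv}=0$. So in adapted coordinates the lowest order part of $\lambda$ is a harmonic polynomial; compare Wood \cite{Wood}. In particular, a spherical germ with $m=2$ is nodal. A nonzero harmonic polynomial is not divisible by $u^2$, so the vanishing of \eqref{eq:type} forces $\lambda\in\mm^m$.

Now let $0$ be a branch point. Treat $z$ and $\bar z$ as independent variables. Then \eqref{eq:harm} is a linear homogeneous ordinary differential equation for $g_z$ in $\bar z$, and for $g_{\bar z}$ in $z$. Hence
\[
g_z=z^pU,\qquad g_{\bar z}=\bar z^qV,
\]
with units $U,V$ and $1\le p,q\le\infty$. When $p=q<\infty$, put $\omega=\log|U/V|$. We say that the point has \emph{type $C_{p,m}$} if $p=q$ and $\omega$ has order $m\ge1$. Otherwise it has \emph{type $B_{p,q}$}.

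Let $\mathcal H^r$ be the set of $r$-jets of harmonic maps at a point. By \eqref{eq:harm}, each mixed derivative of $g$ is a function of derivatives of lower order. By the Cauchy--Kovalevskaya theorem, every jet satisfying these relations is the jet of a solution. So $\mathcal H^r$ is a manifold with coordinates $g,\partial_z^jg,\partial_{\bar z}^jg$, $1\le j\le r$. The jets of the Cauchy data along a line are a second system of coordinates. For $r$ large, define subsets of $\mathcal H^r$ as follows:
\begin{itemize}
\item $\mathcal A_{k,m}$: the rank is one and the functions \eqref{eq:type} vanish;
\item $\mathcal B_{p,q}$: $g_z$ and $g_{\bar z}$ have orders at least $p$ and $q$;
\item $\mathcal C_{p,m}$: both orders equal $p$, and $\omega$ has order at least $m$.
\end{itemize}

\begin{lemma}\label{lem:strata}
These are submanifolds of codimension $k+m-2$, $2p+2q$ and $4p+2m-1$ respectively. In each, the jets of the corresponding type form a nonempty open set.
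\end{lemma}

\begin{proof}
The values of \eqref{eq:type} are Taylor coefficients of the Cauchy data $\phi(0,v)$, $\phi_u(0,v)$ for \eqref{eq:pde}. By Lemma \ref{lem:pde} they can be varied independently in a family of harmonic maps through any given one, so they define a submersion near each rank one jet. The data $\phi(0,v)=v^{k+1}$, $\phi_u(0,v)=v^{m+1}$ give type $A_{k,m}$.

The set $\mathcal B_{p,q}$ is defined by the vanishing of $p+q$ complex coordinates.

When $p=q$, equation \eqref{eq:harm} gives
\[
\omega_{z\bar z}=-2\,\frac{|g_z|^2-|g_{\bar z}|^2}{(1+|g|^2)^2},
\]
which is a multiple of $\omega$. So the lowest order part of $\omega$ is harmonic, and $\mathcal C_{p,m}$ is cut out of an open part of $\mathcal B_{p,p}$ by $\partial_z^j\omega(0)=0$, $0\le j<m$. For $j=0$ this is the real condition $|\partial_z^{p+1}g|=|\partial_{\bar z}^{p+1}g|$. For $j\geq1$, $\partial_z^j\omega(0)$ is a nonzero multiple of $\partial_z^{p+j+1}g$ plus a function of the other coordinates of order at most $p+j+1$. The conditions are therefore independent, and $\partial_z^m\omega(0)$ remains free.
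\end{proof}

A $d$-parameter family is \emph{generic} if the maps $(z,s)\mapsto j^rN_s(z)$ are transverse to all these submanifolds. The word is justified, locally as in \cite{IM}, by the next lemma.

\begin{lemma}\label{lem:dense}
Near any point, a family $N_s$ extends to a family $N_{s,t}$ of harmonic maps, with $N_{s,0}=N_s$, which is generic in $s$ for almost every small $t$.
\end{lemma}

\begin{proof}
It suffices to consider the finitely many submanifolds of codimension at most $d+4$, because each of the others lies in one of codimension $d+3$ or $d+4$. So we may fix $r$. Add to the Cauchy data of $g_s$ arbitrary polynomials of degree $r$, with coefficients $t$. The jet map of the extended family is a submersion near the point, and Sard's theorem applies.
\end{proof}

\begin{theorem}\label{thm:list}
{\rm(1)} Every singular point in a generic $d$-parameter family of spherical surfaces has one of the types
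\[
\begin{array}{ll}
A_{k,m},& k+m-4\le d,\\
B_{p,q},& 2p+2q-2\le d,\\
C_{p,m},& 4p+2m-3\le d.
\end{array}
\]
The points of each type form a submanifold of the $(z,s)$-space, whose dimension is the difference between the two sides of the inequality.

{\rm(2)} Each of these types occurs in a generic $d$-parameter family, and persists under small perturbations of the family.

{\rm(3)} At a point of type $A_{k,m}$ of a generic family, $F$ is a $\mathcal K$-versal unfolding of the $A_k$-singularity with parameters $(u,X,Y,s)$.
\end{theorem}

\begin{proof}
(1) This follows from Lemma \ref{lem:strata} and transversality. A germ with an infinite index lies in submanifolds of arbitrarily large codimension, so it does not occur.

(2) Take a germ of the given type. We claim that the defining equations, as functions on this one surface, have rank $2$ at the point, or rank $1$ in the case of the single equation for $A_{2,1}$. For $m=1$ and $k\ge3$, the forms $\dd\lambda$ and $\dd\partial_v^{k-2}\lambda$ are independent. For $m\ge2$, the equations include both first derivatives of $\partial_v^{m-2}\lambda$, whose quadratic part is nonzero and harmonic, hence nondegenerate. At a branch point they include $\partial_z^pg$, whose differential is a nonzero multiple of $\dd z$. This proves the claim. We can therefore choose at most $d$ of the parameters $t$ in Lemma \ref{lem:dense} so as to obtain a transverse intersection. It persists under perturbation, and in particular when the family is made generic.

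(3) The functions $\partial_v^2\phi,\dots,\partial_v^k\phi$ have independent differentials, and only the last has a nonzero $v$-derivative at the point. So $\partial_v^2\phi,\dots,\partial_v^{k-1}\phi$ have independent differentials in $(u,s)$. The parameters $X$ and $Y$ supply $v$ and $1$.
\end{proof}

\begin{remark}
For $d=1$ this is the list of \cite{BT}. The new types are $A_{5,1}$, $A_{4,2}$, $B_{1,1}$ for $d=2$, and $A_{6,1}$, $A_{5,2}$, $A_{4,3}$, $C_{1,1}$ for $d=3$. The type $A_{4,3}$ does not occur in generic $3$-parameter families of arbitrary fronts, since $\lambda\in\mm^3$ is then six conditions. Note that $m$ can be odd, so the even number of folds in \cite[Theorem 6.1]{BT} has to be read as a count of half-branches. Note also that, in contrast with \cite[Lemma 3.1]{Brander}, the rank zero points $C_{p,m}$ are not isolated singular points. A cuspidal edge composed with $z\mapsto z^2$ is an example.
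\end{remark}

\section{Criteria for versal deformations by spherical surfaces}\label{sec:criteria}

Let $f$ be a spherical front of rank one, in adapted coordinates. The linearization of \eqref{eq:pde} is
\[
L\psi=\psi_{uu}+a\psi_{vv}+4|\nu|^2\phi_u\lambda\,\psi_u .
\]

\begin{proposition}\label{prop:criterion}
If $f$ has finite codimension, then it has a versal family consisting of spherical surfaces if and only if $L(T_f)+\mm^r=\OO$ for all $r$.
\end{proposition}

\begin{proof}
The velocities of families of solutions of \eqref{eq:pde} lie in $\ker L$. Any $\psi_1,\dots,\psi_l\in\ker L$ arise in this way: solve \eqref{eq:pde} with the Cauchy data of $\phi+\sum s_i\psi_i$ on $u=0$. So the family exists if and only if $T_f+\ker L=\OO$. Solving with zero Cauchy data shows that $L(\mm^{r+2})=\mm^r$ for all $r\ge0$. Hence the condition is $L(T_f)=\OO$, and $L(T_f)$ contains a power of $\mm$ because $T_f$ does.
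\end{proof}

\subsection{Two obstructions}

\begin{proposition}\label{prop:sixteen}
If $f$ has a versal family of spherical surfaces, then $m\le2$ and $k\le16$.
\end{proposition}

\begin{proof}
By \eqref{eq:gen} and \eqref{eq:pde}, the vectors $f_v$, $\nu_u$, $f_{uu}+af_{vv}$ and $\nu_{uu}+a\nu_{vv}$ are multiples of $\lambda$. The ideal $I=(u,v^{k-1})$ contains $\lambda$ and the components of $f$. Therefore
\begin{equation}\label{eq:modI}
L\langle\xi\circ f,\nu\rangle\equiv\langle \dd^2\xi_0(f_u,f_u),\nu\rangle \pmod I .
\end{equation}
The second derivatives $\dd^2\xi_0$ form a space of dimension $18$. The right hand side vanishes on the $3$-dimensional subspace given by the fields $\xi(Q)=\ell(Q)Q$, $Q\in\R^3$, with $\ell$ linear. Since $L(T_f)=\OO$, we get $k-1=\dim\OO/I\le15$.

Suppose that $m\ge3$. Then $\phi_{uu},\phi_{vv}\in\mm^3$. The $2$-jet of $\phi$ vanishes in adapted coordinates, so $\phi\in\mm^5$. Hence $f_u\equiv(1,0,0)$ and $\nu\equiv(0,v,1)$ modulo the ideal $(u,v^3)\supset I$. By \eqref{eq:modI}, the image of $L(T_f)$ in $\OO/(u,v^3)$ is spanned by $1$ and $v$, a contradiction.
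\end{proof}

The second obstruction concerns a single germ. It refines the fact that bounded curvature forces the second fundamental form to vanish along the singular curve \cite{SUY}.

\begin{proposition}\label{prop:eight}
For $k\ge8$, the front $f$ generated by $uv^2+v^{k+1}$ is not equivalent to a spherical surface.
\end{proposition}

\begin{proof}
We have $\nu=(v^2,v,1)$, $f_u=b_1$ and $f_v=\lambda b_2$, where $b_1=(1,-2v,v^2)$ and $b_2=(0,-1,v)$. For a diffeomorphism $\Phi$ put
\[
\gamma_{ij}=\langle(\dd\Phi)^{-1}\dd^2\Phi(b_i,b_j),\nu\rangle,
\]
with the derivatives of $\Phi$ evaluated along $f$. Up to a unit, the second fundamental form of $\Phi\circ f$ is
\[
\gamma_{11}\,\dd u^2+2\lambda\gamma_{12}\,\dd u\,\dd v+(\lambda+\lambda^2\gamma_{22})\,\dd v^2 .
\]
The determinant of its first fundamental form is $\lambda^2$ times a positive unit. So if the curvature is $1$, then
\[
\gamma_{11}(1+\lambda\gamma_{22})=\lambda(\gamma_{12}^2+c)
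\]
for a function $c$ with $c(0)>0$. Thus $\gamma_{11}(0,v)$ has order exactly $k-1$. But $f(0,v)=O(v^k)$, so $\gamma_{11}(0,v)$ agrees modulo $v^k$ with a polynomial of degree at most $6$. Hence $k\le7$.
\end{proof}

\subsection{Weighted homogeneous models}
Consider any front of type $A_{k,1}$, or nodal of type $A_{k,2}$, with $k$ finite. Give $v$ weight $1$ and $u$ weight $n=k-m$. The following operations are equivalences: adding $\alpha(u)+\beta(u)v$ to $\phi$; rescaling $u$, $v$ or $\phi$; replacing $v$ by $v+cu$. Using them we can arrange that $\phi=\phi_0+(\text{terms of weight}>k+1)$, where $\phi_0$ and an associated operator $L_0$ are given by
\begin{equation}\label{eq:model}
\begin{array}{lll}
\phi_0=uv^{m+1}+v^{k+1},& L_0=\partial_u^2,&\text{if }n\ge2,\\
\phi_0=\re(v+iu)^{k+1},& L_0=\partial_u^2+\partial_v^2,&\text{if }n=1.
\end{array}
\end{equation}
For the rest of this section $(u,X,Y)$ is the front of $\phi_0$, and
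\[
R=\R[u,X,Y],\qquad T_0=R+Rv+R\,\partial_u\phi_0,\qquad M=\R[u,v]/T_0 .
\]
The $R$-module $\R[u,v]$ is generated by $1,v,\dots,v^{k-1}$. Every nonzero weighted homogeneous element of $T_0$ is the lowest weight part of an element of $T_f$. So, by Nakayama's lemma, a finite set of monomials that spans $M$ also spans $\OO/T_f$.

\begin{proposition}\label{prop:key}
{\rm(1)} If $k\le7$, then $L_0(T_0)=\R[u,v]$.

{\rm(2)} If $m=1$, then $\dim M<\infty$ for every $k$.

{\rm(3)} The space $M$ is zero for $A_{2,1}$ and $A_{3,1}$. It is spanned by $v^3$ for $A_{4,1}$, by $v^3,v^4,v^8,v^9$ for $A_{5,1}$, and by $v^2$ for $A_{3,2}$. For $A_{4,2}$ it has basis $v^2,uv^2,u^2v^2$.
\end{proposition}

The proof occupies the rest of the section. Suppose first that $n=1$. If $k=2$, then $M=0$. If $k=3$, then $uv^2\in T_0$, so $u\R[u,v]\subset T_0$. Modulo $u$ we have $R=\R[v^3,v^4]$. Hence $M$ is spanned by $v^2$, or equally by $v^2-u^2\in\ker L_0$. As $L_0$ is surjective on polynomials, (1) follows.

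For $n\ge2$, the \emph{top term} of a weighted homogeneous polynomial is its monomial of highest degree in $u$. Let $\Gamma_i$ be the set of $j$ such that $u^iv^j$ is the top term of an element of $T_0$. Since $uT_0\subset T_0$, induction on the degree in $u$ shows that
\begin{equation}\label{eq:top}
[0,w]\subset\Gamma_2\ \Longrightarrow\ L_0(T_0)\text{ contains all polynomials of weight}\le w .
\end{equation}
Here and below, intervals consist of integers.

\subsection{Regular singular set}\label{sub:regular}
Here $T_0=R+Rv+Rv^2$, with $X=-2uv-(k+1)v^k$ and $Y=uv^2+kv^{k+1}$. The identity
\[
(k-1)uv^2+kXv+(k+1)Y=0
\]
shows that $uv\,T_0\subset T_0$. By the formula for $X$, also $v^kT_0\subset T_0$. Multiplying $1,v,v^2$ by the quadratic monomials in $u,X,Y$ gives $[0,6]\subset\Gamma_2$. Since $\Gamma_2+k\subset\Gamma_2$, statement (1) follows for $k\le7$.

We also see that $T_0$ contains $u^iv^{j+kl}$ whenever $j\le i+2$, so $u^{k-3}M=0$. The space $M/uM$ is finite dimensional because $R=\R[v^k,v^{k+1}]$ modulo $u$. This proves (2), and (3) for $k=3,4$. For $k=5$ the monomials that remain are $v^{5l+3}$, $v^{5l+4}$ and $uv^{5l+4}$. The elements $Yuv^3$, $Y^2v^2$ and $Yv^2$ show that $T_0$ contains $uv^9$, $v^{14}$ and $uv^4+5v^8$. Multiplying these by powers of $v^5$ leaves only $v^3,v^4,v^8,v^9$.

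\subsection{Nodal singular set}
Let $4\le k\le7$, so that $T_0=R+Rv+Rv^3$. Put $p=3k/(k-2)$, $q=p-1$ and $t=v^{k-2}$. After rescaling $u$, $X$ and $Y$ by constants,
\[
X=v^2\ell_1,\qquad Y=-v^3\ell_2,\qquad \ell_1=pu+t,\qquad\ell_2=qu+t,
\]
and
\begin{equation}\label{eq:euler}
uv^3=Xv+Y,\qquad v^k=X-puv^2 .
\end{equation}
In particular $v^{k+1}\in T_0$.

\smallskip\noindent\emph{Low weights.}
We have $\Gamma_0\supset\{0,1,3\}$ and $\Gamma_{i+1}\supset\Gamma_i+\{0,2,3\}$, so $[0,9]\subset\Gamma_2$. The elements $Xv^{k+1}$, $Yv^{k+1}$ and $q^2X^2v^3-p^2Y^2v$ show that $k+3,k+4,k+5\in\Gamma_1$.

Next, $T_0$ contains $X^3=v^6\ell_1^3$, as well as $v^6u\ell_2\cdot u$ and $v^6u\ell_2\cdot t$. So it contains $v^6$ times the remainder of $\ell_1^3$ on division by $u\ell_2$, as polynomials in $u$. This remainder has degree exactly one, because $\ell_1^3$ takes the different values $t^3$ and $-t^3/q^3$ at the roots of $u\ell_2$. Hence $2k+2\in\Gamma_1$.

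Similarly, $T_0$ contains $uY^2v=v^7u\ell_2^2$, as well as $v^7\ell_1^2u$ and $v^7\ell_1^2t$. The $u$-derivative of $u\ell_2^2$ at the root of $\ell_1$ is $(1-2q)t^2/p^2\ne0$. Dividing by $\ell_1^2$ gives $2k+3\in\Gamma_1$. Since $k\le 7$, we obtain
\[
\Gamma_2\supset[0,9]\cup[k+3,k+8]\cup[2k+2,2k+6]=[0,2k+6].
\]

\smallskip\noindent\emph{High weights.}
Let $T'=T_0+Rv^2$. By \eqref{eq:euler}, $T'$ is stable under multiplication by $uv^2$, and hence by $v^k$. So every $u^2v^j$ is a top term in $T'$, and $L_0(T')=\R[u,v]$. The operator $L_0$ lowers weights by $2k-4$. In view of \eqref{eq:top}, it remains to show that the parts of $T_0$ and $T'$ of each weight $w\ge4k+3$ have the same image under $L_0$.

Let $\mathfrak a$ be the ideal of polynomials $b(u,X,Y)$ with $bv^2\in T_0$, and write $\equiv$ for congruence modulo $T_0$. From \eqref{eq:euler},
\begin{gather*}
v^3\equiv0,\qquad uv^4\equiv Xv^2,\qquad uv^5\equiv Yv^2,\qquad u^2v^6\equiv X^2v^2,\\
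u^2v^7\equiv2XYv^2,\qquad u^3v^8\equiv(X^3+uY^2)v^2 .
\end{gather*}
The element $e=uv^2-X$ satisfies $ev=Y$, $e\equiv uv^2$, $e^2\equiv-uXv^2$ and $e^3=uY^2-Xe^2$. Multiplying $v^k=-qX-pe$ by $1,v,e,e^2,e^4$ gives
\begin{gather*}
v^k\equiv-puv^2,\qquad v^{k+1}\equiv0,\qquad Yv^{k-1}\equiv uXv^2,\qquad Y^2v^{k-2}\equiv-uX^2v^2,\\
Y^4v^{k-4}\equiv\big((p+1)u^2XY^2-uX^4\big)v^2 .
\end{gather*}
Comparing the two lists, we find the following elements of $\mathfrak a$:
\[
\begin{array}{c|c|l}
k&\text{weights of }u,X,Y&\text{elements of }\mathfrak a\\ \hline
4&2,4,5&X+pu^2,\quad Y,\quad uX\\
5&3,5,6&Y+pu^2,\quad X^2,\quad XY-u^2X\\
6&4,6,7&X^2+pu^3,\quad XY,\quad Y^2-u^2X\\
7&5,7,8&b_1=2XY+pu^3,\quad b_2=X^3+uY^2,\\
&&b_3=X^2Y-u^3X,\quad b_4=Y^3+u^2X^2,\\
&&b_5=(p+1)u^2XY^2-uX^4
\end{array}
\]

For $k=4$ and $k=6$, the three polynomials have no common complex zero except the origin. They form a regular sequence, so $\mathfrak a$ contains everything of weight above $15-11=4$ and $39-17=22$ respectively. Thus $T'=T_0$ in the required weights. For $k=4$ we have $T'=\R[u,v]$, so $M$ is spanned by $v^2,uv^2,u^2v^2$. In weights $2,4,6$, the space $T_0$ is spanned by $\{u\}$, $\{u^2,X\}$, $\{u^3,uX,Yv\}$, while $\R[u,v]$ has dimensions $2,3,4$. This proves (3).

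For $k=7$, the elements on the left below show that $\mathfrak a$ contains the monomials on the right:
\[
\begin{array}{ll}
Xb_1,\ b_3:& X^2Y,\ u^3X;\\
Y^2b_1,\ u^2b_2,\ Xb_4:& XY^3,\ u^3Y^2,\ u^2X^3;\\
u^2Yb_1,\ uXb_2,\ b_5:& u^5Y,\ u^2XY^2,\ uX^4;\\
u^3b_1,\ X^2b_2,\ Yb_2,\ Yb_4:& u^6,\ X^5,\ uY^3,\ Y^4 .
\end{array}
\]
A monomial divisible by none of these has weight at most $28$. So $T'=T_0$ in weights $w\ge31=4k+3$.

For $k=5$, the quotient by $\mathfrak a$ is spanned by $X$, $uX$ and the powers of $u$. So in a weight $w>10$, the space $T_0$ has codimension at most one in $T'$, and equals $T'$ unless $3$ divides $w-2$. In the latter case every element of $T_0$ of weight $w$ is divisible by $X$, as one sees by reducing weights modulo $3$. Hence $uv^{w-3}\notin T_0$. But $uv^{w-3}\in T'$, since $T'$ contains $u,uv,\dots,uv^4$ and is stable under $v^5$. This monomial lies in $\ker L_0$, so $T_0$ and $T'$ have the same image in weight $w$. Proposition \ref{prop:key} is proved. \qed

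\section{Construction of spherical surfaces with prescribed bifurcations}\label{sec:construction}

Call a front germ \emph{fully spherical} if every family of fronts through it, with any number of parameters, is equivalent to a family of spherical surfaces. For a rank one germ of finite codimension, Theorem \ref{thm:damon} shows that it is enough to test one versal family.

\begin{theorem}\label{thm:realize}
Let $f$ be a singular front germ of finite codimension.

{\rm(1)} If $f$ is fully spherical, then it is of type $A_{k,1}$ or nodal of type $A_{k,2}$, and $k\le16$.

{\rm(2)} If $f$ is of type $A_{k,1}$ or nodal of type $A_{k,2}$, and $k\le7$, then $f$ is fully spherical.

{\rm(3)} The bound $7$ is sharp. For every $k\ge8$ there is a germ of type $A_{k,1}$ and finite codimension that is not equivalent to any spherical surface.
\end{theorem}

\begin{proof}
A spherical front cannot have rank zero, since $\dd f$ and $\dd N$ have the same rank. So (1) follows from Proposition \ref{prop:sixteen} and the first paragraph of \S\ref{sec:generic}. Statement (3) follows from Propositions \ref{prop:eight} and \ref{prop:key}(2).

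For (2), write $\phi=\phi_0+(\text{higher weight})$ as in \eqref{eq:model}. We first record the effect of a diffeomorphism. Let $\psi\in T_0$ be homogeneous of weight $k+1+j$, with $j>0$. Then $\psi=\langle\xi\circ f_0,\nu_0\rangle$, where $f_0,\nu_0$ belong to $\phi_0$, and $\xi$ is a polynomial vector field whose components have weights $n+j$, $k+j$, $k+1+j$. We claim that $(\mathrm{id}+\xi)\circ f$ has generating function
\begin{equation}\label{eq:step}
\phi'=\phi-\psi+(\text{terms of weight}>k+1+j).
\end{equation}
Indeed, conjugation by the weighted dilation with factor $\epsilon$ replaces $\phi$ by $\phi_\epsilon=\epsilon^{-k-1}\phi(\epsilon^nu,\epsilon v)=\phi_0+O(\epsilon)$, and $\mathrm{id}+\xi$ by $\mathrm{id}+\epsilon^j\xi$. The generating function of $(\mathrm{id}+\tau\xi)\circ f_\epsilon$ is analytic in $(\tau,\epsilon)$. By \eqref{eq:velocity}, its $\tau$-derivative at $(0,0)$ is $-\psi$. Setting $\tau=\epsilon^j$ proves the claim.

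The function $a-1$ has positive weight, so \eqref{eq:step} gives
\[
E(\phi')=E(\phi)-L_0\psi+(\text{terms of weight}>k+1+j-2n).
\]
Since $L_0\phi_0=0$, all terms of $E(\phi)$ have weight greater than $k+1-2n$. By Proposition \ref{prop:key}(1), we can therefore choose $\psi$ so as to remove the lowest weight part of $E(\phi)$. Repeating this, for any $r$ we find a diffeomorphism $\Phi$ such that the generating function $\phi'$ of $\Phi\circ f$ has $E(\phi')\in\mm^r$.

Let $\phi''$ solve \eqref{eq:pde} with the Cauchy data of $\phi'$ on $u=0$, and let $f''$ be its front. Then $f''$ is spherical and $\phi''-\phi'\in\mm^{r+2}$. The Legendrian lifts of $\Phi^{-1}\circ f''$ and $f$ have the same $r$-jet up to parametrization, so their generating functions agree modulo $\mm^{r}$. For $r$ large, Theorem \ref{thm:damon}(1) shows that $f''$ is equivalent to $f$.

Finally, $\phi''$ still has lowest weight part $\phi_0$, so its linearized operator $L$ has lowest weight part $L_0$. Proposition \ref{prop:key}(1) and induction on the weight give $L(T_{f''})+\mm^l=\OO$ for all $l$. By Proposition \ref{prop:criterion}, $f''$ has a versal family of spherical surfaces.
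\end{proof}

\begin{remark}
Beyond $k=7$ the type does not decide the question. In fact every \emph{spherical} germ of type $A_{8,1}$ is fully spherical, although the model of that type is not spherical. To see this, note that in adapted coordinates $\phi=\alpha uv^2+\beta v^9+(\text{higher weight})$, with $\alpha\beta\neq0$. By \S\ref{sub:regular}, $\Gamma_2$ contains every $j\not\equiv7 \pmod 8$. The elements $Y^3v^2-\alpha^3u^3v^8$ and $Y^3v$ give $15\in\Gamma_2$ and $7\in\Gamma_3$. So $L_0(T_0)$ is everything except in weight $7$, where it contains $u$. The missing direction comes from the dilation of $\R^3$, since $L\langle f,\nu\rangle=-2a\lambda$ has lowest weight part $-4\alpha u-144\beta v^7$. Proposition \ref{prop:criterion} now applies. We do not know whether the bound $16$ is attained.
\end{remark}

\section{Bifurcations in generic 2-parameter families}\label{sec:two}

We need to exclude two further degeneracies. Call a germ of type $A_{4,2}$ \emph{exceptional} if it is equivalent to the front of $uv^3+v^5$. Call a germ of type $B_{1,1}$ exceptional if
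\[
g_{zz}\,\overline{g_{\bar z\bar z\bar z}}=g_{zzz}\,\overline{g_{\bar z\bar z}}
\]
at the point. The exceptional jets lie in nowhere dense analytic subsets of their types. For $B_{1,1}$ this is clear. For $A_{4,2}$, in adapted coordinates \eqref{eq:pde} gives
\[
\phi=\alpha uv^3+\beta v^5+\gamma v^6+\delta uv^4+(\text{weight}\ge7),\qquad\alpha\beta\ne0,
\]
where $\alpha,\beta,\gamma,\delta$ are free Cauchy data. The element $v\phi_v+2u\phi_u-5\phi$ of $T_f$ starts with $\gamma v^6+\delta uv^4$. If $\alpha\gamma\ne2\beta\delta$, this and the lowest parts of $u^3,uX,Yv$ span all polynomials of weight $6$. The codimension is then at most $2$, whereas an exceptional germ has codimension $3$.

Both types have codimension $4$ in $\mathcal H^r$. So Lemma \ref{lem:dense} remains true if we also require a generic $2$-parameter family to contain no exceptional germ, and we do so from now on.

\subsection{Wave fronts}

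\begin{theorem}\label{thm:twofronts}
At a point of rank one, a generic $2$-parameter family of spherical surfaces is equivalent to the family with one of the following generating functions:
\[
\begin{array}{ll}
A_{2,1}:& v^3,\\
A_{3,1}:& v^4+uv^2,\\
A_{4,1}:& v^5+uv^2+s_1v^3,\\
A_{3,2}:& v^4+(s_1-u^2)v^2,\\
A_{4,2}:& v^5+uv^3+(u^2+s_1u+s_2)v^2,\\
A_{5,1}:& v^6+uv^2+s_1v^3+s_2v^4+\alpha(s)v^8+\beta(s)v^9 .
\end{array}
\]
Conversely, each of these, with arbitrary functions $\alpha,\beta$, is equivalent to a generic family of spherical surfaces.
\end{theorem}

\begin{proof}
The types are given by Theorem \ref{thm:list}. Normalize the central germ as in \eqref{eq:model}. Then $\epsilon^{-k-1}\phi(\epsilon^nu,\epsilon v,\epsilon^{k+2}s)$ is a family through $\phi_0$ with parameters $(\epsilon,s)$. It is equivalent to a pull-back of the versal family $\phi_0+\sum c_i\psi_i$, where the $\psi_i$ are the monomials of Proposition \ref{prop:key}(3). Fix a small $\epsilon\ne0$. We find that the given family is equivalent to a family $\phi_0+\sum c_i(s)\psi_i$, with $c(0)$ small, at a point near the origin.

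Let $c'$ denote the coefficients of those $\psi_i$ that have weight less than $k+1$. In each versal family the functions \eqref{eq:type} vanish on $u=v=c'=0$, and their Jacobian in $(u,v,c')$ is invertible. (For $A_{2,1}$ omit $u$; in that case there is nothing more to prove.) So the base point is the origin and $c'(0)=0$. The ideal of \eqref{eq:type} is invariant, so transversality means that $c'(s)$ is a submersion. We take its components as parameters. For $A_{4,2}$, the coefficient of $u^2v^2$ is nonzero because the germ is not exceptional, and a weighted dilation depending on $s$ makes it $1$.

The converse follows from Theorem \ref{thm:realize}(2) and the same invariance. Transversality at nearby points holds because their defining equations are a subset of \eqref{eq:type}.
\end{proof}

\subsection{Branch points}

\begin{theorem}\label{thm:branch}
Let $f_s$ be a generic $2$-parameter family of spherical surfaces, and suppose that $f_0$ has a branch point at $z=0$. On a small disc about $0$, and for $s$ small, the following hold.

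{\rm(1)} The germ $f_0$ is equivalent to $z\mapsto(z^2+\bar z^3,\ 4\re z^5+5|z|^6)$.

{\rm(2)} For $s\ne0$, $f_s$ is a front. Its singular set is a simple closed curve made of three swallowtail points and three arcs of cuspidal edge. No singular point has the same image as another point. There is exactly one triple point, and it is transverse.

{\rm(3)} For $s\neq0$ the sheets of $f_s$ cross transversally, except when $s$ lies on one of five regular arcs that leave the origin in distinct directions. There $f_s$ has exactly one self-tangency. The difference of the two sheets has a nondegenerate saddle point, whose critical value crosses zero with nonzero speed as $s$ crosses the arc.
\end{theorem}

Give $z$ and $\bar z$ weight $1$ and $s$ weight $2$, and write $O(j)$ for terms of weight at least $j$. Let $S$ be the ring of convergent complex series in $z,\bar z$ in which neither variable appears with exponent $1$. As an analytic algebra, it is generated by $z^2,z^3,\bar z^2,\bar z^3$.

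\begin{lemma}\label{lem:prenormal}
The family is equivalent to a family $(Z,h)\in\C\times\R$, with $s\in\C$, such that
\begin{equation}\label{eq:prenormal}
\dd h=\re(P\,\dd Z),\qquad Z=z^2+\overline{z^3+sz}+O(4),\qquad P=z^3+sz+O(4),
\end{equation}
and $Z,P\in S$ when $s=0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:list} the point has type $B_{1,1}$. After rigid motions, $g$ and $f_s$ vanish at $z=0$ for all $s$. Then $g=O(2)$, and \eqref{eq:harm} gives $g=G+\bar H+O(6)$, where $G$ and $H$ are holomorphic in $z$:
\[
G=a_1(s)z+a_2z^2+a_3z^3+O(4),\qquad H=b_1(s)z+b_2z^2+b_3z^3+O(4).
\]
Here $a_1,b_1$ are real linear in $s$. The hypotheses say that $|a_2|\ne|b_2|$, that $a_2b_3\ne a_3b_2$, and that $s\mapsto a_2b_1(s)-b_2a_1(s)$ is invertible. Replacing $z$ by $\bar z$ and $f$ by $-f$ if necessary, we assume $|a_2|>|b_2|$. Write $f=(-2Z,4h)$ and $W=g/(1-|g|^2)$. By \eqref{eq:sph},
\begin{equation}\label{eq:ZW}
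Z=G-\bar H+O(6),\qquad W=G+\bar H+O(6),\qquad \dd h=\re(\bar W\dd Z).
\end{equation}
For $s=0$, both $N_z$ and $f_z$ are divisible by $z$, so $Z,W\in S$.

Let $\mu$ be real with $\mu^2-|\kappa|^2=1$. The change $(Z,W)\mapsto(\mu Z+\kappa\bar Z,\mu W-\kappa\bar W)$ preserves \eqref{eq:ZW}, with $(G,H)$ replaced by $(\mu G-\kappa H,\mu H-\bar\kappa G)$. We use it to make $b_2=0$. Then $a_2b_3\ne0$ and $b_1$ is invertible. Multiplying $(Z,W)$ by one complex constant and $z$ by another, and rescaling $h$, we get $a_2=1$ and $b_3=-1$. Substitute $z-(a_3z^2+a_1(s))/2$ for $z$, and take $-b_1(s)$ as the new parameter. Now $G=z^2+O(4)$ and $H=-z^3-sz+O(4)$. Finally, replace $h$ by $|Z|^2/4-h/2$. Then \eqref{eq:prenormal} holds with $P=(\bar Z-\bar W)/2$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(Z_\tau,h_\tau)$, $0\le\tau\le1$, be an analytic path of germs satisfying \eqref{eq:prenormal} with $s=0$, and with $Z_\tau,P_\tau\in S$. Then all these germs are equivalent.
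\end{lemma}

\begin{proof}
We may assume that $h(0)=0$. From $2h_z=PZ_z+\bar P\bar Z_z$ we get $h\in S$ and $h=\frac15(z^5+\bar z^5)+O(6)$. Since $P$ has no term $z\bar z^3$, the coefficient of $z^3\bar z^3$ in $h$ is $\frac12$. Hence
\[
h-\tfrac15(z^3Z+\bar z^3\bar Z)
\]
has order $6$, and its coefficient of $z^3\bar z^3$ is $\frac12-\frac25\ne0$. So the ideal of initial forms of $(Z,\bar Z,h)S$ contains $z^2$, $\bar z^2$ and $z^3\bar z^3$. It follows that $S/(Z,\bar Z,h)S$ is spanned by $1,P,\bar P$.

Fix $\tau_0$, and let $S'$ be the ring $S$ with the extra variable $\tau-\tau_0$. By the preparation theorem, $1,P,\bar P$ generate $S'$ as a module over the analytic functions of $(Z,\bar Z,h,\tau)$. Write a dot for $\partial_\tau$. The normal velocity $\dot h-\re(P\dot Z)$ is a real element of $S'$, so it is the normal component of a time dependent vector field on the target. Composing with the inverse of its flow, we may assume that $\dot h=\re(P\dot Z)$ near $\tau_0$. The new $Z,P$ lie in $S'$ and are unchanged at $\tau_0$. So $Z,\bar Z,P,\bar P,\tau-\tau_0$ generate $S'$ as an analytic algebra.

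The matrix with columns $(Z_z,\bar Z_z)/z$ and $(Z_{\bar z},\bar Z_{\bar z})/\bar z$ is analytic and invertible. Hence the equation $\eta Z=\dot Z$ has a real solution
\[
\eta=\frac{\alpha}{z}\,\partial_z+\frac{\bar\alpha}{\bar z}\,\partial_{\bar z}
\]
with $\alpha$ analytic, and then $\eta h=\dot h$. Away from $z=0$ the path is thus locally a reparametrization of one regular surface, so $\eta P=\dot P$ as well. Therefore $\eta$ maps $S'$ into itself. In particular $2\alpha=\eta z^2$ and $3z\alpha=\eta z^3$ lie in $S'$, which forces $z^2$ to divide $\alpha$. So $\eta$ is analytic and vanishes at $z=0$. Its flow trivializes the path near $\tau_0$, and the lemma follows by connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
(1) Set $s=0$. Let $g_\tau$ solve
\[
g_{z\bar z}=\frac{2\tau^2\bar g\,g_zg_{\bar z}}{1+\tau^2|g|^2}
\]
with the Cauchy data of $g$ on the real axis. Its $3$-jet does not depend on $\tau$. The map $\tau g_\tau$ satisfies \eqref{eq:harm}; write its spherical surface as $(-2\tau Z_\tau,4\tau^2h_\tau)$. Then $(Z_\tau,h_\tau)$ is analytic on $0\le\tau\le1$, and at $\tau=0$ the formulas \eqref{eq:ZW} hold without error terms. (The limit is an improper affine map in the sense of \cite{Martinez}.)

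The coordinate changes in Lemma \ref{lem:prenormal} depend only on the $3$-jet, so they apply to the whole path. By Lemma \ref{lem:rigid}, $f_0$ is equivalent to a germ with $Z=G-\bar H$ and $P=-H$, where $G=z^2+O(4)$ and $H=-z^3+O(4)$ are holomorphic. The form $\re(P\,\dd Z)$ is closed for every such pair. So we can join $(G,H)$ linearly to $(z^2,-z^3)$ and apply Lemma \ref{lem:rigid} again. At the end $Z=z^2+\bar z^3$ and $h=\frac25\re z^5+\frac12|z|^6$, as required.

\smallskip
(2) By \eqref{eq:prenormal}, up to a function of $s$ we have $h=\re(\frac25z^5+\frac23sz^3)+O(6)$. Write a pair of points as $z_\pm=c\pm re^{i\theta}$, and put $\rho=r^2$. The quotient $(Z(z_+)-Z(z_-))/2r$ is analytic in $(c,\rho,s,\theta)$. Its linear part in $(c,\rho,s)$ is $2ce^{i\theta}+e^{-i\theta}(\rho e^{-2i\theta}+\bar s)$. By the implicit function theorem, it vanishes exactly when
\begin{equation}\label{eq:c}
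c=-\tfrac12e^{-2i\theta}(\rho e^{-2i\theta}+\bar s)+O_2 .
\end{equation}
Here $O_2$ denotes an analytic function of $(\rho,s,\theta)$ that vanishes to second order at $\rho=s=0$. The solutions with $\rho=0$ are the singular points of $f_s$, with null direction $e^{i\theta}$.

Along \eqref{eq:c}, the difference $h(z_+)-h(z_-)$ is odd in $r$. It has no linear term, since $\dd h$ vanishes on $\ker \dd Z$. Substitution gives
\begin{align}
\frac{h(z_+)-h(z_-)}{r^3}&=\tfrac45\rho\cos5\theta+\tfrac43\re(se^{3i\theta})+O_2,\label{eq:dh}\\
\frac{P(z_+)-P(z_-)}{2re^{i\theta}}&=\rho e^{2i\theta}+s+O_2.\label{eq:dP}
\end{align}
At $\rho=0$, \eqref{eq:dP} shows that $\dd P$ is nonzero on every null direction when $s\neq0$. So $f_s$ is a front.

By \eqref{eq:c}, the singular points satisfy $|z|\le C|s|$, and two distinct points with the same image satisfy $|z_1+z_2|\le C(|z_1-z_2|^2+|s|)$. If one of the two is singular, it follows that both lie in a disc $|z|\le C'|s|$. The same holds for three points with a common image, because $2z_1=(z_1+z_2)+(z_1+z_3)-(z_2+z_3)$.

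We may therefore put $s=\epsilon e^{i\beta}$, $z=\epsilon\zeta$ and $r=\epsilon t$, with $\zeta$ and $t$ bounded. As $\epsilon\to0$,
\[
\frac{Z-Z(0)}{\epsilon^2}\to\zeta^2+e^{-i\beta}\bar\zeta,\qquad \frac{P-P(0)}{\epsilon^2}\to e^{i\beta}\zeta,
\]
with all derivatives and uniformly in $\beta$. The first limit has Jacobian $4|\zeta|^2-1$. At the point $-\frac12e^{-i(2\theta+\beta)}$ of its singular circle, the null direction is $e^{i\theta}$. This direction is tangent to the circle at the three simple zeros of $\cos(3\theta+\beta)$ modulo $\pi$. These properties are open. By \cite{KRSUY}, a nondegenerate singular point of a front is a cuspidal edge if the null direction is transverse to the singular curve, and a swallowtail if the angle between them has a simple zero. This gives the stated singular set.

After division by $\epsilon$, \eqref{eq:dh} becomes $\frac43\cos(3\theta+\beta)+O(\epsilon)$. So in the bounded region the double points form three arcs $\zeta=c/\epsilon+te^{i\theta_j}$, where $c$ and $\theta_j$ are even in $t$, and $f_s$ identifies $t$ with $-t$. The arcs converge to the tangent lines of the circle at the three points just found. These lines form an equilateral triangle.

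At $t=0$ the map $f_s$ is not locally injective, so that point is a swallowtail. The arc has the null direction there, and so it is tangent to the singular curve. The rescaled Jacobian along the arc is therefore $t^2$ times a function that converges to $4$. Hence the arc contains no other singular point.

A point shares its image with two others exactly when it lies on two arcs. There are three such points, one near each vertex of the triangle, and so they form a single triple point. The three values of $P$ are not collinear, so the three tangent planes are in general position.

\smallskip
(3) A self-tangency is a common zero of \eqref{eq:dh} and \eqref{eq:dP} with $\rho>0$. The second equation gives $s=-\rho e^{2i\theta}+O(\rho^2)$. The first then becomes $-\frac8{15}\cos5\theta+O(\rho)=0$, which has five analytic solutions $\theta(\rho)$ modulo $\pi$. We obtain five regular arcs, tangent to the rays on which $s^5>0$. Each of their points other than the origin corresponds to one pair $\{z_+,z_-\}$.

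Near such a pair put $z=r\zeta$ and $s=r^2\sigma$, and divide $Z$ by $r^2$ and $h$ by $r^5$. The two sheets are graphs over the $Z$-plane. As $r\to0$, their difference converges with all derivatives to
\[
\re\big(\tfrac45Z^{5/2}+\tfrac43\sigma Z^{3/2}\big).
\]
This function has a nondegenerate saddle at $Z=-\sigma$. The critical value is $-\frac8{15}\re(-\sigma)^{5/2}$, which has simple zeros as a function of $\arg\sigma$. Both properties persist for small $r$.
\end{proof}

\begin{remark}
The configuration in (2) is the one seen on either side of the $D_4^-$ transition of fronts \cite{Arnold}, although the $D_4^-$ point itself cannot occur on a spherical surface \cite{BT}. Theorem \ref{thm:branch} gives an analytic normal form for $f_0$ and the local and multi-local singularities of every $f_s$. We do not claim an analytic normal form for the whole family.
\end{remark}

\end{document}
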